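\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uy}{\underline{y}}
\newcommand{\cvd}{\hfill$\Box$}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\quad}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}[theorem]{Main Theorem}

\begin{document}

\title{On the continued fraction for the square root of a power sum:
a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\alpha$ be a power sum such that the continued fraction for
$\sqrt{\alpha(n)}$ has the same period length for infinitely many $n$ of a
given parity. We give a short proof that $\sqrt{\alpha(n)}$ is then, for all
large $n$ of that parity, a periodic continued fraction whose entries are
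power sums with rational coefficients, and that this is the regular expansion
along an arithmetic progression. Scremin stated the theorem in 2004 with
integer coefficients. We show that it is false in that form, and we recover
his conclusion in every case where it holds.
\end{abstract}

\section{Introduction}

The square root of a positive non-square integer has a continued fraction
$[a_0;\overline{a_1,\ldots,a_R}]$ with $a_R=2a_0$. Schinzel \cite{Sch} studied
the period length $R$ when the integer runs through the values of a
polynomial. Corvaja and Zannier \cite[Final Remark (b)]{CZ2} raised the same
question for the values of a power sum
\[
\alpha(n)=b_1c_1^n+\ldots+b_hc_h^n .
\]
For integer roots $c_i$, Bugeaud and Luca \cite{BL} and Scremin \cite{Scr}
gave a sufficient condition for the period length to tend to infinity.

The Main Theorem 3.4 of \cite{Scr} concerns the opposite situation. Let the
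$b_i$ and $c_i$ be integers, let $r\in\{0,1\}$, and suppose that
$\sqrt{\alpha(2m+r)}$ has period length $R$ for infinitely many $m$. The
theorem asserts that for all large $m$ the continued fraction is
\begin{equation}\label{main}
\sqrt{\alpha(2m+r)}=[\beta_0(m);\overline{\beta_1(m),\ldots,\beta_R(m)}],
\end{equation}
where the $\beta_i$ are power sums with integer roots and integer
coefficients.

\emph{This statement is false as it stands.} For $\alpha(n)=(2^n+1)^2+5$, the
period length of $\sqrt{\alpha(2m)}$ is $2$ for odd $m$ and exceeds $2$ for
even $m>0$ (Remark 1). We prove the statement with rational coefficients for
the $\beta_i$, as in the analogous result for quotients of power sums
\cite[Corollary 2]{CZ2}. The identity (\ref{main}) then does hold for all
large $m$. It is the regular expansion when its entries are integers, and this
happens on a non-empty union of arithmetic progressions (Main Theorem
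\ref{MT}). The original conclusion follows whenever it is true (Remark 2). We
also describe the whole set of $m$ with period length $R$ (Corollary
\ref{cor}). All references to \cite{Scr} are to the arXiv text. We have not
seen the journal version, which may already contain a correction.

The argument of \cite{Scr} starts from a Thue-type inequality, which rests on
the Subspace Theorem and on a quoted lemma of Evertse. The inequality is
specialized to $\sqrt\alpha$. It is then combined with recursive bounds for the
convergents and a comparison of heights to give the criterion of Bugeaud and
Luca, from which $a_0$ is found. A second argument finds the other partial
quotients, and a further induction passes to all large $m$.

Our proof needs neither the inequality, nor the recursive bounds, nor the
criterion. The quotient $a_R=2a_0$ is exponentially large whether or not $a_0$
is known to be a power sum. So every complete quotient, including
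$\sqrt{\alpha(2m+r)}$ itself, has a very good convergent with a small
denominator, and this one convergent shows that its integer part is a power
sum. A single algebraic identity then passes to all large $m$. Apart from
textbook facts on continued fractions, we quote only the Subspace Theorem.

The tools are not new. Finding the partial quotients one after another is
Scremin's plan. Applying the Subspace Theorem to a truncated binomial series is
the method of Corvaja and Zannier \cite{CZ1}, to whom the case $R=0$ is due.
The two linear forms we use come from the proofs of the Theorem and of Lemma 2
in \cite{CZ2}, and our Lemma \ref{one} is a variant of \cite[Lemma 1]{CZ3}.
Stopping at the first index of exponential growth is the device of
\cite[Lemma 5]{CZ3}, used again in \cite{KSS} for recurrences in a fixed
quadratic field. Approximation theorems far more general than our Theorem
\ref{floor} are proved in \cite{KMN}, and Scremin's inequality is extended in
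\cite{FH}. We do not use these results.

\section{Notation}

A \emph{power sum} is a function $m\mapsto b_1c_1^m+\ldots+b_hc_h^m$ on $\N$,
with $h\geq0$, distinct non-zero \emph{roots} $c_i$ and non-zero
\emph{coefficients} $b_i$. As in \cite{Scr}, $\Sigma$ is the ring of power sums
with integer roots and rational coefficients, and $\Z\Sigma_\Z$ is the subring
with integer coefficients. Let $\Sigma^+\subset\Sigma$ be the subring with
positive roots. Let $\Omega\supset\Sigma^+$ be the ring of power sums with
positive rational roots and real algebraic coefficients. We use two elementary
properties.

\begin{itemize}
\item[(P1)] A non-zero element of $\Omega$ is asymptotic to its term with the
largest root. Hence an equality between elements of $\Omega$ that holds for
infinitely many $m$ holds term by term, and an inequality that holds for
infinitely many $m$ holds for all large $m$.
\item[(P2)] If $N$ is a common denominator of the coefficients of
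$\beta\in\Sigma$, the numbers $N\beta(m)$ are integers, and they are eventually
periodic modulo $N$.
\end{itemize}

A subset of $\N$ is \emph{eventually periodic} if it differs by a finite set
from a union of residue classes to some modulus. The letter $A$ denotes an
infinite subset of $\N$, and to \emph{shrink} $A$ is to replace it by an
infinite subset. We often omit the argument $m$. As $m\to\infty$ in $A$, a
quantity is \emph{exponentially small} if it is $O(e^{-\eps m})$ for some
$\eps>0$, and a positive integer $q=q(m)$ is \emph{subexponential} if
$\log q=o(m)$.

We allow continued fractions $x=[t_0;t_1,t_2,\ldots]$ with real entries, where
$t_j\geq1$ for $j\geq1$. They always converge, and are called \emph{regular} if
all the $t_j$ are integers. The convergents $p_j/q_j$ are given by the usual
recurrences, so $q_0=1$, $q_j\geq t_j$ for $j\geq1$, and $q_j\to\infty$. For
$y\geq1$ we have
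\begin{equation}\label{cf}
[t_0;t_1,\ldots,t_j,y]=\frac{p_jy+p_{j-1}}{q_jy+q_{j-1}}
=\frac{p_j}{q_j}+\frac{(-1)^j}{q_j(q_jy+q_{j-1})} .
\end{equation}
In particular $|x-p_j/q_j|\leq1/q_{j+1}$. See \cite{P} for these facts and the
next one.

\head{NOTE} If $d>1$ is rational and not a square, the regular expansion of
$\sqrt d$ is $[a_0;\overline{a_1,\ldots,a_R}]$ with $a_R=2a_0$. The least such
$R\geq1$ is the \emph{period length}. If $\sqrt d$ is an integer, the period
length is $0$ and the expansion is $[a_0]$. To say that $\sqrt d$ has period
length $R$ includes the assumption that $d$ is of one of these two kinds, as
every integer $d\geq0$ is.

\section{Statements}

The first statement is the Diophantine part of the proof. If a number is very
close both to a power sum and to a fraction with a small denominator, then its
integer part is infinitely often given by a power sum.

\begin{theorem}\label{floor}
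Let $\eta\in\Omega$. For $m\in A$ let $x(m)$ be a real number and let
$p(m),q(m)$ be positive integers, with $q$ subexponential. Suppose that
$x-\eta$ and $x-p/q$ are exponentially small. Then there are
$\zeta,\beta\in\Sigma^+$ such that $p/q=\zeta$ and $\lfloor x\rfloor=\beta$ on
an infinite subset of $A$.
\end{theorem}

Applying this to the successive complete quotients of $\sqrt{\alpha(2m+r)}$
gives the corrected form of Scremin's theorem.

\begin{maintheorem}\label{MT}
Let $\alpha\in\Sigma$, $r\in\{0,1\}$ and $R\geq0$. Suppose that
$\sqrt{\alpha(2m+r)}$ has period length $R$ for all $m$ in an infinite set $A$.
Then there are $\beta_0,\ldots,\beta_R\in\Sigma^+$ with the following
properties.
\begin{itemize}
\item[\rm(i)] For all but finitely many $m\in\N$ we have
$\beta_1(m),\ldots,\beta_R(m)\geq1$, and the identity {\rm(\ref{main})} holds.
\item[\rm(ii)] The set $M=\{m\in\N:\beta_0(m),\ldots,\beta_R(m)\in\Z\}$ is
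eventually periodic and contains infinitely many elements of $A$. For all large
$m\in M$, {\rm(\ref{main})} is the regular expansion and has period length $R$.
\end{itemize}
\end{maintheorem}

\head{Remark 1} The correction is necessary. Let $0<k\leq2a$ be integers and
put $y=\sqrt{a^2+k}-a$, so that $0<y<1$ and $y(2a+y)=k$. For $b\geq1$, the
expansion $\sqrt{a^2+k}=[a;\overline{b,2a}]$ is equivalent to
$y=1/(b+1/(2a+y))$, that is, to $bk=2a$. So the period length is at most $2$
exactly when $k\mid2a$, and it is $1$ only when $k=1$.

(a) Take $\alpha(n)=(2^n+1)^2+5$ and $r=0$, so that $a=4^m+1$ and $k=5$. For
$m\geq1$,
\[
\sqrt{\alpha(2m)}=\big[4^m+1;\overline{\tfrac25(4^m+1),\,2(4^m+1)}\big].
\]
Since $5\mid4^m+1$ exactly when $m$ is odd, the regular expansion has period
length $2$ for odd $m$, and more than $2$ for even $m$. For example,
$\sqrt{30}=[5;\overline{2,10}]$ and $\sqrt{294}=[17;\overline{6,1,4,1,6,34}]$.
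Thus (\ref{main}) cannot be the regular expansion for all large $m$.

(b) Take $\alpha(n)=(2^n-1)^2+3$ and $r=0$. The period length is $2$ for every
$m\geq1$, but $a_1=\frac23\cdot4^m-\frac23$. Thus rational coefficients are
needed even when the period length is constant.

The proof in \cite{Scr} asserts that, for $\zeta\in\Sigma$, the function
$\lfloor\zeta(m)\rfloor$ is given on suitable progressions by elements of
$\Z\Sigma_\Z$. This fails for the power sum $a_1$ in (b).

\head{Remark 2} The correction loses nothing. If our $\beta_i$ have integer
coefficients, then $M=\N$, and we obtain the conclusion stated in \cite{Scr}.
Conversely, suppose that this conclusion holds for some $\alpha$ and $r$. By
(ii), each of our $\beta_i$ agrees with an element of $\Z\Sigma_\Z$ for
infinitely many $m$ of one parity. For these $m$ we can replace each $(-c)^m$
by $\pm c^m$ with a fixed sign, and (P1) shows that $\beta_i$ has integer
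coefficients.

\medskip
The last statement shows that the passage from infinitely many $m$ to all large
$m$ is valid for the regular expansion too, once parity is replaced by a finer
congruence.

\begin{corollary}\label{cor}
Given $\alpha\in\Sigma$, $r\in\{0,1\}$ and $R\geq0$, there is an integer
$T\geq1$ with the following property. If $\sqrt{\alpha(2m+r)}$ has period
length $R$ for infinitely many $m$ in a residue class modulo $T$, then it has
period length $R$ for all large $m$ in that class. For these $m$ its regular
expansion is {\rm(\ref{main})}, with $\beta_0,\ldots,\beta_R\in\Sigma^+$
depending only on the class.
\end{corollary}

\section{Auxiliary results}

We quote the following case of the Subspace Theorem of Schmidt and Schlickewei
\cite[Theorem 1E, p.~178]{S}. Here $|\cdot|_\infty$ is the ordinary absolute
value, and $|\ell|_\ell=1/\ell$ for a prime $\ell$.

\begin{theorem}\label{sub}
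Let $h\geq1$ and $\delta>0$, and let $S$ be a finite set of places of $\Q$
containing $\infty$. For each $v\in S$ let $L_{0,v},\ldots,L_{h,v}$ be linearly
independent linear forms in $X_0,\ldots,X_h$, whose coefficients are real
algebraic if $v=\infty$ and rational otherwise. Then finitely many proper
subspaces of $\Q^{h+1}$ cover the non-zero $\uy\in\Z^{h+1}$ with
\[
\prod_{v\in S}\prod_{i=0}^h|L_{i,v}(\uy)|_v<\big(\max_i|y_i|\big)^{-\delta}.
\]
\end{theorem}

We need it only when all the forms but one are coordinates.

\begin{lemma}\label{one}
Let $w$ be a place of $\Q$. Let $L$ be a linear form in $X_0,\ldots,X_h$ that
involves $X_0$, with coefficients as in Theorem \ref{sub} for $v=w$. Let
$c_0,\ldots,c_h$ be positive rationals, and for $m\in A$ put
$\uy=(u_0c_0^m,\ldots,u_hc_h^m)$, where the $u_i=u_i(m)$ are positive integers
with $\log u_i=O(m)$. If
\begin{equation}\label{small}
u_0\cdots u_h\,\frac{|L(\uy)|_w}{|y_0|_w}
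\end{equation}
is exponentially small, then $y_0,\ldots,y_h$ satisfy a fixed non-trivial
linear relation over $\Q$ for infinitely many $m\in A$.
\end{lemma}

\head{Proof of Lemma \ref{one}.} We have $h\geq1$, since for $h=0$ the quantity
(\ref{small}) is bounded away from $0$. Multiplying the $c_i$ by a common
denominator changes neither (\ref{small}) nor the conclusion, so we may assume
that they are integers. Let $S$ consist of $\infty$, $w$ and the primes
dividing $c_0\cdots c_h$. Put $L_{0,w}=L$, and $L_{i,v}=X_i$ in all other
cases. The product formula gives $\prod_{v\in S}|y_i|_v\leq u_i$, so the double
product in Theorem \ref{sub} is at most (\ref{small}). Since
$\log\max_i|y_i|=O(m)$, the inequality of that theorem holds for some
$\delta>0$ and all large $m\in A$. One of the finitely many subspaces therefore
contains $\uy$ for infinitely many $m\in A$. \cvd

\section{Proofs}

The power sum $\eta$ needed in Theorem \ref{floor} will come from the binomial
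series, as in \cite{CZ1} and \cite[Lemma 5.1]{Scr}.

\begin{lemma}\label{exp}
Let $D,U,V,W\in\Sigma^+$ with $D,W\neq0$. Suppose that the largest root of $D$
is a square and has a positive coefficient. Then there is $\eta\in\Omega$ such
that $(U+V\sqrt D)/W-\eta$ is exponentially small.
\end{lemma}

\head{Proof of Lemma \ref{exp}.} Factor out the leading terms:
$D=bc^{2m}(1+\sigma)$ and $W=fg^m(1+\tau)$, where $c,g$ are positive integers
and $\sigma,\tau\in\Omega$ are $O(\theta^m)$ for some $0<\theta<1$. For large
$m$,
\[
\frac{U+V\sqrt D}{W}
=f^{-1}g^{-m}\big(U+V\sqrt b\,c^m(1+\sigma)^{1/2}\big)(1+\tau)^{-1}.
\]
Replace $(1+\sigma)^{1/2}$ and $(1+\tau)^{-1}$ by the first $k$ terms of their
Taylor series. The result lies in $\Omega$, and the error is
$O(C^m\theta^{km})$ with $C$ independent of $k$. Choose $k$ with $C\theta^k<1$.
\cvd

\head{Proof of Theorem \ref{floor}.} Write $\eta=b_1c_1^m+\ldots+b_hc_h^m$.
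Since $p/q-\eta$ is exponentially small, $\log p=O(m)$. Apply Lemma \ref{one}
with
\[
w=\infty,\qquad \uy=(p,qc_1^m,\ldots,qc_h^m),\qquad
L=X_0-b_1X_1-\ldots-b_hX_h .
\]
The quantity (\ref{small}) equals $q^{h+1}|p/q-\eta|$, which is exponentially
small. By (P1), the resulting relation must involve $p$. After shrinking $A$ we
therefore have
\[
p/q=z_0d_0^m+\ldots+z_kd_k^m=:\zeta(m)\qquad(m\in A),
\]
with non-zero rationals $z_i$ and distinct positive rationals $d_i$.

Suppose that a prime $\ell$ divides the denominator of some root, say $d_0$.
Apply Lemma \ref{one} with all $u_i=1$ and
\[
w=\ell,\qquad \uy=(d_0^m,\ldots,d_k^m),\qquad L=z_0X_0+\ldots+z_kX_k .
\]
Now (\ref{small}) equals $|p/q|_\ell\,|d_0|_\ell^{-m}\leq q\ell^{-m}$, which is
exponentially small. The resulting relation among the $d_i^m$ contradicts (P1).
Hence $\zeta\in\Sigma^+$.

Finally, $\lfloor x\rfloor-\zeta$ is bounded on $A$, and has bounded
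denominator by (P2). So it takes some rational value $z$ infinitely often, and
we put $\beta=\zeta+z$. \cvd

\head{Proof of the Main Theorem \ref{MT}.} Put $D(m)=\alpha(2m+r)$. Then
$D\in\Sigma^+$, and its roots are squares. If $D$ is constant, we take the
$\beta_i$ constant. Otherwise its largest root is at least $4$, and has a
positive coefficient because $D\geq0$ on $A$. Thus $\sqrt D\gg2^m$ for large
$m$, and Lemma \ref{exp} applies to $D$.

If $R=0$, Lemma \ref{exp} and Theorem \ref{floor}, with $x=p=\sqrt D$ and
$q=1$, give $\beta_0\in\Sigma^+$ equal to $\sqrt D$ on an infinite subset of
$A$. By (P1), $D=\beta_0^2$ and $\beta_0(m)>0$ for all large $m$. This is (i),
and (ii) follows from (P2).

Now let $R\geq1$. For $m\in A$ let $\sqrt D=[a_0;a_1,a_2,\ldots]$ be the
regular expansion, and put $x_i=[a_i;a_{i+1},\ldots]>1$.

\medskip\noindent\emph{Step 1: the partial quotients are power sums on an
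infinite subset of $A$.} Let $0\leq i<R$, and suppose that
$a_0,\ldots,a_{i-1}$ agree on $A$ with elements of $\Sigma^+$. For $i=0$ this
is no assumption. Then on $A$
\[
x_i=\frac{U+V\sqrt D}{W},\qquad U,V,W\in\Sigma^+,\quad W(m)\neq0 .
\]
Indeed, $x_0=\sqrt D$ and $x_{k+1}=1/(x_k-a_k)$, and we can rationalize each
denominator because $\sqrt{D(m)}$ is irrational. By Lemma \ref{exp},
$x_i-\eta$ is exponentially small for some $\eta\in\Omega$.

Let $p_j/q_j$ be the convergents of $x_i$. We have
\[
q_0=1,\qquad q_{R-i}\geq a_R=2a_0\gg2^m .
\]
So there is an index $j$ such that $q_j$ is subexponential and $q_{j+1}$ is
not. Shrink $A$ so that $q_{j+1}\geq e^{\eps m}$ on $A$ for some $\eps>0$. Then
$|x_i-p_j/q_j|\leq e^{-\eps m}$. By Theorem \ref{floor}, after shrinking $A$
again, $a_i=\lfloor x_i\rfloor$ agrees on $A$ with some $\beta_i\in\Sigma^+$.

Do this for $i=0,\ldots,R-1$ and put $\beta_R=2\beta_0$. Then $a_i=\beta_i$ on
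$A$ for $0\leq i\leq R$.

\medskip\noindent\emph{Step 2: passage to all large $m$.} By (P1), all the
$\beta_i(m)$ are at least $1$ for large $m\in\N$. On $A$ we have
$x_R=a_0+\sqrt D$, and hence
\begin{equation}\label{loop}
\sqrt D=[\beta_0;\beta_1,\ldots,\beta_{R-1},\beta_0+\sqrt D].
\end{equation}
Use (\ref{cf}) and clear the positive denominator. For all large $m\in\N$, this
turns (\ref{loop}) into an equivalent equation $E+F\sqrt D=0$, with fixed
$E,F\in\Sigma^+$. On $A$ the number $\sqrt D$ is irrational, so $E$ and $F$
vanish at all large $m\in A$. By (P1) they vanish identically. Thus
(\ref{loop}) holds for all large $m\in\N$.

Fix such an $m$ and substitute (\ref{loop}) into itself repeatedly. By
(\ref{cf}), the convergents of index $kR-1$ of
$[\beta_0;\overline{\beta_1,\ldots,\beta_{R-1},2\beta_0}]$ tend to $\sqrt D$ as
$k\to\infty$. This proves (i).

The set $M$ contains the shrunken set $A$, and is eventually periodic by (P2).
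For large $m\in M$ the entries of (\ref{main}) are positive integers, so
(\ref{main}) is the regular expansion. By (P1), the set of pairs $(i,j)$ with
$\beta_i(m)=\beta_j(m)$ is the same for all large $m$. Hence so is the least
period, which is $R$ on $A$. This proves (ii). \cvd

\head{Proof of Corollary \ref{cor}.} Let $A_R$ be the set of all $m$ for which
the period length is $R$. Enumerate the countable set $(\Sigma^+)^{R+1}$. If
the $k$-th tuple satisfies (i) and (ii) with $A=A_R$, let $M_k$ be its set $M$.
Otherwise let $M_k$ be empty. Each $M_k$ is eventually periodic, and
$M_k\setminus A_R$ is finite.

Suppose that $A_R\setminus(M_1\cup\ldots\cup M_k)$ is infinite for every $k$,
and choose $m_k$ in this set with $m_1<m_2<\ldots$. Then
$A=\{m_1,m_2,\ldots\}$ meets each $M_k$ in a finite set, contrary to the Main
Theorem. Hence $A_R$ differs by a finite set from some
$M_1\cup\ldots\cup M_k$, and we take for $T$ a common eventual period of
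$M_1,\ldots,M_k$. \cvd

\end{document}
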